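# Stationary counter-rotating dust disks: uniqueness, exact parameter range and limiting cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the stationary, axisymmetric, reflection-symmetric spacetimes generated by a counter-rotating dust disk with constant angular velocity and constant relative density $\gamma$. No Riemann surface is prescribed. For each $\gamma\in[0,1]$ and each central redshift there is exactly one such spacetime up to scale, and its density is strictly positive inside the rim. The admissible parameters are characterized by one inequality between real integrals. Their range also contains new disks with azimuthal tension. In the ultra-relativistic limit we find a curve of transitions to the extreme Kerr field along which counter-rotation survives. Ergoregions occur only above the sharp threshold $\gamma=1/\sqrt2$.

## 1 Introduction

Thin disks are among the few rotating bodies whose relativistic field can be found exactly, because the matter only supplies boundary conditions for the integrable vacuum equations. Morgan and Morgan [1] treated static disks, and Neugebauer and Meinel [2] the rigidly rotating disk. Klein and Richter [3] connected the two by a family of counter-rotating disks, given by theta functions of genus 2 and depending on two parameters $\lambda$ and $\delta$. This family was derived in [4], its metric and limits were given in [5], and its physics was explored numerically in [6]. We refer to these three papers as I, II and III. Later accounts [7] use the same parameter range.

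These works show that the formula solves the boundary value problem for $0\le\delta\le\delta_s(\lambda)$, up to the first value $\lambda_c$ at which the central redshift diverges. Uniqueness was obtained only among solutions of genus 2 [3]. The density, and the conversion of $(\lambda,\delta)$ into physical parameters, were studied numerically. For $\delta\neq0$, II leaves two alternatives for the centre of the ultra-relativistic disk.

Here we prove uniqueness among all regular solutions with non-negative density, and we give a necessary and sufficient condition for existence, which includes negative $\delta$. We also prove that the density is positive and that $\gamma$ and the redshift are global coordinates on the family. Finally we complete, and at two points correct, the ultra-relativistic limit of II.

Integrating the linear system along the boundary is the method of Neugebauer and Meinel [2, 8] and of Lenells and Fokas [9]. They treated $\delta=0$ in a corotating frame. No such frame exists for $\delta\ne0$, and we replace it by a boundary matrix in the spirit of Sklyanin [10]. For existence we combine Ward's construction [11] with the harmonic map formulation of the vacuum equations [12].

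## 2 Boundary value problem and main results

The disk has radius 1, and by reflection symmetry we consider only $\zeta\ge0$. In Weyl coordinates the metric is $g+e^{2(k-U)}(d\rho^2+d\zeta^2)$ with
$$g=-e^{2U}(dt+a\,d\phi)^2+\rho^2e^{-2U}d\phi^2=-e^{2\nu}dt^2+\rho^2e^{-2\nu}(d\phi-\omega\,dt)^2 .$$
We regard $g$ as a $2\times2$ matrix. The symbol $e^{2U}$ stands for $-g_{11}$ and is negative in an ergoregion. With $\mathsf U=\rho g_\rho g^{-1}$ and $\mathsf V=\rho g_\zeta g^{-1}$, the vacuum equations are $\mathsf U_\rho+\mathsf V_\zeta=0$. In terms of the flat operators of $\mathbb R^3$ they read
$$\Delta\nu=\tfrac12\rho^2e^{-4\nu}|\nabla\omega|^2,\qquad \nabla\cdot(\rho^2e^{-4\nu}\nabla\omega)=0. \tag{2.1}$$
The function $k$ follows by quadrature. The Ernst potential is $f=e^{2U}+ib$, where $b_\rho=\mathsf V_{12}$, $b_\zeta=-\mathsf U_{12}$ and $b(\infty)=0$. Its value at the centre is written $E+ib_0$, so the central redshift is $E^{-1/2}-1$.

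Two streams with angular velocities $\pm\Omega$ and relative density $\gamma=(\sigma_+-\sigma_-)/(\sigma_++\sigma_-)$ have the surface stress tensor $(\sigma_++\sigma_-)\Omega^2A$. Here and below
$$A=\begin{pmatrix}\Omega^{-2}&\gamma/\Omega\\ \gamma/\Omega&1\end{pmatrix},\qquad \delta=\det A=\frac{1-\gamma^2}{\Omega^2},\qquad c=\frac1\lambda=\frac{E}{2\Omega^2}.$$
In matrix form, the junction conditions of I at $\zeta=0$ are
$$\operatorname{tr}(Ag)=-2c,\quad g_\zeta=-\Sigma Ng\quad(\rho\le1),\qquad g_\zeta=0\quad(\rho\ge1), \tag{2.2}$$
where $N=gA+c$ and $\Sigma(\rho)$ is a positive multiple of $\sigma_++\sigma_-$. For $Z=-N_{12}=(a+\gamma/\Omega)e^{2U}$ they imply
$$Z^2=\rho^2+2ce^{2U}-\delta e^{4U},\qquad b_\rho=\rho\Sigma Z. \tag{2.3}$$

One has $N^2=c_\rho^2$ with $c_\rho=\sqrt{c^2+\delta\rho^2}$. The energy density and azimuthal pressure are proportional to $\Sigma(c_\rho+c)$ and $\Sigma(c_\rho-c)$. We assume $\delta>-c^2$ throughout, so that the matter has a rest frame up to the rim. Then $Ng$ is positive definite for $0<\rho\le1$, since its determinant is $\rho^2c_\rho^2$ and $(Ng)_{11}=cE$ at the centre. The dominant energy condition is $\Sigma\geq0$. Dust corresponds to $\delta\ge0$, and azimuthal tension to $\delta<0$.

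A *regular solution* consists of constants $\Omega>0$, $\gamma\ge0$ and axisymmetric functions $\nu,\omega$ that satisfy (2.1) and (2.2). The functions are required to be smooth for $\zeta>0$ and $C^1$ for $\zeta\ge0$, with
$$|\nu|+R|\nabla\nu|=O(R^{-1}),\qquad|\omega|+R|\nabla\omega|=O(R^{-3}),\qquad R^2=\rho^2+\zeta^2 .$$
A *disk* is a regular solution with $\Sigma\ge0$.

Put
$$D(m)=c^2+\delta(1-m),\qquad W(m)=\sqrt{m^2+D(m)},\qquad G(m)=\frac{W+m}{W-m}.$$
For $m=\tau^2+1$, this $G$ is the function $G$ of II. We have $W^2>0$ on $m\geq0$ exactly when $\delta<\delta_s=2+2\sqrt{1+c^2}$. In that case define, for $0<s\le1$,
$$u(s)=\frac1\pi\int_0^{\sqrt s}\frac{\ln G(s-x^2)}{W(s-x^2)}dx,\qquad \Pi(s)=\int_0^\infty\frac{dx}{W(s+x^2)} .$$
If $u(s)<\Pi(s)$, define $r=r(s)>0$ and $z=z(s)$ by
$$\int_0^{r}\frac{dx}{W(s+x^2)}=u(s),\qquad z=s+r^2+W(s+r^2). \tag{2.4}$$
The second equation implies $2z>\delta$ and
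$$(2z-\delta)r^2=z^2-2sz-D(s). \tag{2.5}$$
Finally let
$$\mathcal D=\{(c,\delta):\ c>0,\ -c^2<\delta<\delta_s,\ u(1)<\Pi(1)\}.$$

**Theorem 2.1.** *Let $c>0$ and $\delta>-c^2$. A disk with these parameters exists if and only if $(c,\delta)\in\mathcal D$ or $\delta=\delta_s$. It is unique, and $\Sigma>0$ for $0\le\rho<1$. For $\delta=\delta_s$ it is static. On $\mathcal D$, with $r_0=r(1)$,*
$$2\Omega^2=\frac1{z(1)},\qquad E=\frac c{z(1)},\qquad\gamma^2=1-\frac{\delta}{2z(1)},\qquad b_0=-2\gamma\Omega r_0. \tag{2.6}$$

**Theorem 2.2.** *For every $\gamma\in[0,1]$ and every $E\in(0,1)$ there is exactly one disk.*

The proofs occupy Sections 3 to 6 and do not use the theta-functional solution. For small $\lambda$ that solution is regular and has $b_0<0$, so Theorem 4.1 below identifies it with our disk. By analyticity in the parameters, the disks with $\delta\geq0$ are therefore those of Klein and Richter.

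## 3 Linear system and axis

Let $\epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$, let $\sigma_1,\sigma_3$ be Pauli matrices, and put $Q=g\epsilon/\rho$. Then $Q^2=1$, $\mathsf U=1+\rho Q_\rho Q$ and $\mathsf V=\rho Q_\zeta Q$. For $K\in\mathbb C$ let $\mu$ and $\hat\mu=-\rho^2/\mu$ be the roots of $\mu^2-2(K-\zeta)\mu=\rho^2$. The vacuum equations are the integrability condition of the Belinski–Zakharov system [13]
$$\Psi_\rho=L(\mu)\Psi:=\frac{\rho\mathsf U+\mu\mathsf V}{\mu^2+\rho^2}\Psi,\qquad \Psi_\zeta=\frac{\rho\mathsf V-\mu\mathsf U}{\mu^2+\rho^2}\Psi, \tag{3.1}$$
with derivatives taken at fixed $K$. If $\Psi$ solves it with the root $\mu$, then $\mu^{-1}g\epsilon\Psi$ solves it with $\hat\mu$.

Given a regular solution, define $\Psi(\mu)$ for $|\mu|>\rho$ by integrating the first equation from the value $\begin{pmatrix}1&b\\0&\mu\end{pmatrix}$ on the axis. This value satisfies the second equation, which therefore holds everywhere. The matrix $\Psi$ is holomorphic in $\mu$ with $\det\Psi=\mu$. As $\mu\to\infty$,
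$$\Psi=(1+O(1/\mu))\operatorname{diag}(1,\mu),\qquad \Psi_{12}\to b. \tag{3.2}$$

The entries of $\mathsf U-\operatorname{diag}(0,2)$ and of $\mathsf V$ are bounded by a constant times those of $(1+R)^{-2}\begin{pmatrix}\rho&1\\ \rho^2&\rho\end{pmatrix}$. If $d$ is the distance to the branch point $p_K=(|\operatorname{Im}K|,\operatorname{Re}K)$, then $|2\mu^2/(\mu^2+\rho^2)|\le2+\sqrt{2|\operatorname{Im}K|/d}$. Hence $\tilde\Psi=\operatorname{diag}(1,1/\mu)\Psi$ obeys
$$|(\nabla\tilde\Psi)\tilde\Psi^{-1}|\le \text{const}\,(1+R)^{-2}\big(1+\sqrt{|\operatorname{Im}K|/d}\big). \tag{3.3}$$
The singularity is integrable, so $\Psi$ extends continuously to $|\mu|\ge\rho$, $\zeta\geq0$.

Let $\Gamma=[-i,i]$. Subscripts $\pm$ denote boundary values on $\Gamma$ from the right and from the left.

**Lemma 3.1.** *A regular solution defines a bounded traceless matrix $P(K)$, holomorphic off $\Gamma$ with continuous boundary values, such that*
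$$P^2=-1,\qquad P(\infty)=\epsilon,\qquad P(-K)=-\sigma_1P(K)\sigma_1, \tag{3.4}$$
$$g\epsilon\,\Psi(\mu)=-\mu\,\Psi(\hat\mu)P(K)\qquad(|\mu|=\rho). \tag{3.5}$$
*On $\Gamma$, the value $P_+$ is meant in (3.5). On the axis $P(\zeta)=e^{-2U}\begin{pmatrix}b&|f|^2\\-1&-b\end{pmatrix}$. The matrix $P$ determines $g$.*

**Proof:** Let $\operatorname{Re}K\ge0$. Along the ray $\zeta=\operatorname{Re}K$, $\rho\ge|\operatorname{Im}K|$, the matrices $\mu^{-1}g\epsilon\Psi(\mu)$ and $\Psi(\hat\mu)$ solve the same equation. So (3.5) defines $P(K)$.

For non-real $K$ with $\operatorname{Re}K>0$, the two values of $\Psi$ on the ray can be computed along fixed paths passing above and below $p_K$. Thus $P$ is holomorphic there. At $p_K$ itself $\mu=\hat\mu$, and
$$P=\tilde\Psi^{-1}\begin{pmatrix}g_{12}/\mu&-g_{11}\\-g_{22}/\rho^2&-g_{12}/\mu\end{pmatrix}\tilde\Psi .$$
This gives $\operatorname{tr}P=0$ and $P^2=-1$. With (3.3) it gives the axis values and continuity on the closed half-plane, hence holomorphy across the real axis. Integrating (3.3) along the arc $R=|K|$ gives $P(\infty)=\epsilon$.

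Now let $K$ be imaginary with $|K|\ge1$. For $\zeta=0$ and $\rho>|K|$, take the root with $\operatorname{Re}\mu>0$. Since $\mathsf V=0$ there, $\Psi(-\mu)^{-1}\Psi(\mu)$ is independent of $\rho$. The roots $-\mu$ and $\hat\mu$ have negative real part and are reached from the axis along large arcs. So $\tilde\Psi\to1$ for both as $\rho\to\infty$. Eliminating $\Psi(\mu)$ by (3.5), we find
$$\Psi(-\mu)^{-1}\Psi(\mu)=-\sigma_1P(K).$$
At $\rho=|K|$, replacing $K$ by $-K$ inverts the left side. Hence the last relation in (3.4) holds on the imaginary axis outside $\Gamma$, and it continues $P$ to the left half-plane.

Finally put $w=\mu/\rho$ and
$$\Phi=\operatorname{diag}(1,1/\rho)\Psi\operatorname{diag}(1,1/w),\qquad \tilde g=-\operatorname{diag}(1,\rho)g^{-1}\operatorname{diag}(1,\rho).$$
Then $\Phi(\infty)=1$, and (3.5) is equivalent to the Birkhoff factorization
$$F(w):=\operatorname{diag}(1,-w)\,\epsilon^{-1}P\big(\zeta+\tfrac\rho2(w-w^{-1})\big)\operatorname{diag}(1,w^{-1})=\Phi(-1/w)^{\top}\tilde g\,\Phi(w) \tag{3.6}$$
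on $|w|=1$. It is unique by Liouville's theorem. ∎

**Theorem 3.1.** *For a regular solution put $z_0=1/(2\Omega^2)$, $m=K^2+1$, and*
$$T=\begin{pmatrix}z_0-m&\gamma K/\Omega+z_0b_0\\ \gamma K/\Omega-z_0b_0&m-z_0\end{pmatrix},\qquad H=m+T.$$
*Then*
$$b_0^2+E^2+4\Omega^2=1,\qquad T^2=W(m)^2, \tag{3.7}$$
$$TP+PT=0,\qquad P_-=\mathcal GP_+,\qquad \mathcal G=\frac{T+m}{T-m}=1+\frac{2mH}{D(m)}. \tag{3.8}$$
*The matrix $T$ determines $P$. If $\gamma>0$, then $\delta<\delta_s$.*

**Proof:** At the disk put $\xi=\mu-K$, so that $\mu^2+\rho^2=2\mu\xi$. Introduce the boundary matrix
$$\mathcal B=K\epsilon A+\frac c\mu\,g\epsilon .$$
The condition $\operatorname{tr}(Ag)=-2c$ says that the anticommutator $\{\epsilon A,Q\}$ equals $2c/\rho$. It yields $\mathcal B^2=D(m)$ and $[\mathsf U,\mathcal B]=2c\xi Q_\rho+2cKQ/\rho$. Since $(\rho/\mu)_\rho=K/(\mu\xi)$, we get
$$\mathcal B_\rho-L(-\mu)\mathcal B+\mathcal BL(\mu)=\frac{\{\mathsf V,\mathcal B\}}{2\xi}. \tag{3.9}$$
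Now $\mathsf V$ anticommutes with $Q$, and $N=\frac\rho2[\epsilon A,Q]\neq0$. So the right side vanishes exactly when $\mathsf V$ is a multiple of $N$, which is the second condition in (2.2).

Consequently $\sigma_1\Psi(-\mu)^{-1}\mathcal B\Psi(\mu)$ is independent of $\rho$. At $\rho=0$ it equals
$$H'=\begin{pmatrix}z_0&\gamma K/\Omega+z_0b_0\\ \gamma K/\Omega-z_0b_0&2K^2-z_0(E^2+b_0^2)\end{pmatrix},\qquad\det H'=-D(m). \tag{3.10}$$
For $K\in\Gamma$ take $\rho=|K|$, so that $\mu=\hat\mu=K$. There $\mathcal B$ anticommutes with $Q$, and (3.5) gives $P_+(-K)\sigma_1H'=\sigma_1H'P_+(K)$. By (3.4) this is
$$P_-H'=-H'P_+ . \tag{3.11}$$
At $K=i$ we have $P_+=P_-$, hence $\operatorname{tr}H'(i)=0$. This is the first relation in (3.7). It implies $H'=H$, and the second relation follows from $\det H=-D$.

By (3.11), $\operatorname{tr}(TP)$ changes sign across $\Gamma$. We have $T(-K)=-\sigma_1T\sigma_1$, and (3.4) gives $P_{11}=O(K^{-2})$. So $\operatorname{tr}(TP)$ is even and $O(K)$, hence bounded. Its quotient by $\sqrt{K^2+1}$ is entire and vanishes at infinity, so it is zero. This and (3.11) prove (3.8).

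If $P$ and $P'$ both satisfy (3.4) and (3.8), then $P'P^{-1}$ commutes with $T$. It therefore has no jump and equals 1.

For $\gamma>0$ and real $K>0$, the matrix $T$ is real and non-zero. It anticommutes with a real matrix of square $-1$, so $T^2>0$. Since $D>0$ on $[0,1]$, we get $W^2>0$ for all $m\ge0$. ∎

For the theta-functional solution, the first relation in (3.7) appears in II, and algebraic relations on the axis appear in I.

To solve (3.8), define, whenever $u(s)<\Pi(s)$,
$$\varphi_s(\xi)=\frac\xi\pi\int_0^{\sqrt s}\frac{\ln G(s-x^2)}{W(s-x^2)}\frac{dx}{\xi^2+x^2}-\xi\int_0^{r}\frac{dx}{W(s+x^2)(\xi^2-x^2)} .$$
This function is odd, and it is $O(\xi^{-3})$ by (2.4). With $W$ and $G$ taken at $m=s+\xi^2$, the Plemelj formulas give three further properties:

- Across $[-i\sqrt s,i\sqrt s]$, its right value minus its left value is $\ln G/W$.
- Across $(-r,r)$ it jumps by $\pm i\pi/W$.
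- It is bounded except near $\pm r$, where $W\varphi_s=\pm\frac12\ln(\xi\mp r)+O(1)$.

**Theorem 3.2.** *Let $(c,\delta)\in\mathcal D$, and define $\Omega,E,\gamma,b_0$ by (2.6). Then*
$$P=e^{-\varphi_1(K)T}\begin{pmatrix}0&\theta\\-1/\theta&0\end{pmatrix},\qquad\theta=\sqrt{\frac{K-r_0}{K+r_0}}, \tag{3.12}$$
*is bounded, holomorphic off $\Gamma$ and real on the real axis. It satisfies (3.4) and (3.8).*

**Proof:** Equation (2.5) gives (3.7). The second factor in (3.12) anticommutes with $T$ and has square $-1$. The relations (3.4) and (3.8) then follow from the properties of $\varphi_1$. Both factors change sign across $(-r_0,r_0)$, so $P$ has no jump there. Near $r_0$ write
$$2We^{-\varphi_1T}=e^{-W\varphi_1}(W+T)+e^{W\varphi_1}(W-T).$$
Here $e^{W\varphi_1}$ is comparable to $\theta$, and the second column of $W+T$ vanishes at $r_0$ by (2.4). So $P$ is bounded near $r_0$, and by symmetry near $-r_0$. ∎

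We shall need some consequences of (3.2), (3.4), (3.5) and (3.8) in the plane $\zeta=0$. For a matrix $M(K)$ put
$$M^\sharp(\mu)=\Psi(-\mu)\sigma_1M\Psi(\mu)^{-1},$$
and let $I$ be the identity matrix. The parities of $T$ and $P$ give
$$M^\sharp(-\mu)=\operatorname{adj}M^\sharp(\mu)\quad(M=I,H,P),\qquad (TP)^\sharp(-\mu)=-\operatorname{adj}(TP)^\sharp(\mu). \tag{3.13}$$
On $|\mu|=\rho$ with $\operatorname{Re}\mu>0$, equation (3.5) gives $QM^\sharp(\hat\mu)Q=(P_-M_-P_+^{-1})^\sharp(\mu)$. For $\rho\le1$ the operation $M^\sharp(\mu)\mapsto QM^\sharp(\hat\mu)Q$ therefore acts as
$$I^\sharp\mapsto I^\sharp+\frac{2m}DH^\sharp,\qquad H^\sharp\mapsto-H^\sharp,\qquad P^\sharp\mapsto P^\sharp,\qquad (TP)^\sharp\mapsto-(TP)^\sharp. \tag{3.14}$$
The rule for $P^\sharp$ also holds for $\rho>1$. As $\mu\to\infty$,
$$I^\sharp=\begin{pmatrix}b+o(1)&o(1)\\-\mu+O(1)&b+o(1)\end{pmatrix},\qquad H^\sharp=\frac\mu2\epsilon A+O(1),\qquad P^\sharp=-1+O(1/\mu). \tag{3.15}$$

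## 4 Metric and density at the disk

**Lemma 4.1.** *Let $-c^2<\delta<\delta_s$. Then $u/\Pi$ increases strictly on $(0,1]$, starting from $0$. Where $u<\Pi$, the functions $z(s)$ and $B(s)=r\sqrt{2z-\delta}/z$ have positive derivatives.*

**Proof:** First treat $r>0$ as a free variable in the formulas for $z$ and $B$. By (2.5), $1-B^2=2s/z+D(s)/z^2$, so $B$ increases from 0 to 1 with $r$. Put $v=s+D(s)/z$. Then $v^2=s^2+D(s)(1-B^2)$, hence $s\le v\le W(s)$. At fixed $s$,
$$\frac{dr}{W(s+r^2)}=\ell\,dB,\qquad \ell=\frac{z}{v\sqrt{2z-\delta}}. \tag{4.1}$$
Differentiation at fixed $B$ gives $z_s=(2z-\delta)/(2v)>0$ and
$$s\,\partial_s\ln\ell=\frac s{2v}-\frac{s^2}{v^2}\Big(1-\frac\delta{2z}\Big)\le\frac12-\frac{s^2}{v^2}\Big(1-\frac\delta{2z}\Big).$$

Next write $u=\frac{\sqrt s}\pi\int_0^1(\ln G/W)(m)\,dx$ with $m=s(1-x^2)$. Let $y=m/W(m)$ and $C=D(0)>0$. Then
$$\frac{\ln G}W=\frac{2y\operatorname{artanh}y}m,\qquad m\,\partial_m\ln y=\frac{C+D(m)}{2W^2}>0 .$$
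Because $\operatorname{artanh}(y)/y$ increases,
$$m\,\partial_m\ln\frac{\ln G}W\ge\frac{C-m^2}{W^2}>-y^2\Big(1-\frac\delta{2z}\Big)\ge-\frac{s^2}{v^2}\Big(1-\frac\delta{2z}\Big).$$
Here we used $\delta m^2/(2z)<C$ and $y\le s/W(s)\le s/v$.

It follows that $\partial_s(\ell/u)<0$ for every $B$. Now $\Pi/u=\int_0^1(\ell/u)\,dB$, and (2.4) reads $\int_0^{B(s)}(\ell/u)\,dB=1$. This proves the monotonicity of $u/\Pi$ and gives $B'>0$. Since $z$ increases with both $s$ and $B$, also $z'>0$. Finally $u=O(s^{3/2})$. ∎

**Theorem 4.1.** *A regular solution with $\gamma>0$ has $\Sigma\ge0$ if and only if $(c,\delta)\in\mathcal D$ and $b_0<0$. In that case, with $s=1-\rho^2$, one has for $0\le\rho<1$*
$$e^{2U}=\frac{c_\rho}{z}-\frac{\rho^2}{c_\rho+c},\qquad Z=\frac{c_\rho\sqrt{2z-\delta}}{z},\qquad b=-B(s),\qquad\Sigma=\frac{2B'(s)}Z>0. \tag{4.2}$$

For $\delta=0$ the disk values are due to Neugebauer and Meinel [2]. For the Klein–Richter solution they are given by elliptic theta functions in II, Theorem 4.1.

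**Proof:** Fix $0<\rho<1$. Then $m=s+\xi^2$ and $D(s)=c_\rho^2$. Put $\langle M\rangle=\frac12\operatorname{tr}(g\epsilon M^\sharp)$. Since $H^\sharp=\mathcal B$, we have $\langle H\rangle=c\xi$. Define $\kappa$ by $c_\rho\kappa=e^{2U}+\rho^2/(c_\rho+c)$. Then (2.3) becomes
$$Z^2=c_\rho^2\kappa(2-\delta\kappa).\tag{4.3}$$

*Step 1: an algebraic relation.* By (3.13)–(3.15), $\langle I\rangle$ is odd in $\mu$ and equals $e^{2U}K+O(1)$ at infinity. On the circle it satisfies $\langle I\rangle(\hat\mu)-\langle I\rangle(\mu)=2mc\xi/D$. The function
$$\frac{m(c_\rho K-c\xi)}D=-\frac{\rho^2m}{c_\rho K+c\xi}$$
is odd, is holomorphic for $|\mu|\geq\rho$, and satisfies the same relation. The difference is an odd entire function of $K$ of linear growth. Hence
$$\langle I\rangle=c_\rho\kappa K+\frac{m(c_\rho K-c\xi)}D. \tag{4.4}$$
In the same way $\operatorname{tr}I^\sharp$ is constant, equal to $2b$.

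At $\mu=\hat\mu=i\rho$, equation (3.14) shows that the part of $I^\sharp$ anticommuting with $Q$ is $-s\mathcal B/c_\rho^2$. Thus at this point
$$I^\sharp=b+i(c_\rho\kappa+s/c_\rho)Q-s\mathcal B/c_\rho^2 .$$
The identity $\det I^\sharp=1$ gives
$$b^2=1-2s\kappa-c_\rho^2\kappa^2. \tag{4.5}$$

*Step 2: a scalar jump problem.* Put $X=\langle P\rangle/K$ and $Y=\langle TP\rangle/K$. By (3.13) and (3.14), both are invariant under $\mu\mapsto\rho^2/\mu$. They are therefore holomorphic functions of $\xi=(\mu+\rho^2/\mu)/2$ off $[-i\sqrt s,i\sqrt s]$. At $\xi=\pm\rho$ they grow at most like an inverse square root, so these singularities are removable. They are bounded near the cut, and on it (3.8) gives
$$(Y\pm WX)_-=G^{\pm1}(Y\pm WX)_+ .$$

Expand the matrix $\Psi(\mu)^{-1}g\epsilon\Psi(-\mu)\sigma_1$ in the basis $I,T,P,TP$. Its determinant is $-\rho^2$, so
$$-\rho^2=\langle I\rangle^2+\langle P\rangle^2-\frac{\langle T\rangle^2+\langle TP\rangle^2}{W^2}.$$
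Insert $\langle T\rangle=c\xi-m\langle I\rangle$ and (4.4), and use $c^2\xi^2-\rho^2D=c_\rho^2K^2$. With (4.3) and (4.5) the result is
$$Y^2-W^2X^2=c_\rho^2\big(2\kappa m+\kappa^2D(m)-1\big)=Z^2\xi^2-c_\rho^2b^2. \tag{4.6}$$
By (3.15), $X=O(\xi^{-2})$ at infinity. Hence $Y=O(\xi)$.

*Step 3: comparison.* Suppose $u(s)<\Pi(s)$, and put
$$Y_0=\sqrt{\xi^2-r^2}\cosh(W\varphi_s),\qquad X_0=-\sqrt{\xi^2-r^2}\,\frac{\sinh(W\varphi_s)}W .$$
This pair has the same holomorphy, jump and growth as $(Y,X)$, and $Y_0^2-W^2X_0^2=\xi^2-r^2$. So both coefficients in
$$(Y+WX)(Y_0-WX_0)=(YY_0-W^2XX_0)+W(XY_0-YX_0)$$
are entire. The second is $O(1/\xi)$ and vanishes. The square of the first is then $(Z^2\xi^2-c_\rho^2b^2)(\xi^2-r^2)$. A square has no simple zero, so
$$Z^2r^2=c_\rho^2b^2. \tag{4.7}$$

*Step 4: sufficiency.* Let $(c,\delta)\in\mathcal D$. By Lemma 4.1, (4.7) holds for all $0<\rho<1$. By (4.6), $\kappa\ne0$ and $1/\kappa=m\pm W(m)$ at $m=s+r^2$.

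Since $\kappa>0$ at the centre, $\kappa>0$ throughout. Then (4.3) gives $1/\kappa\ge\delta/2$. But $m-W<\max(0,\delta/2)$, so $\kappa=1/z$. This proves the first two formulas in (4.2), and $|b|=B$. If $b_0<0$, then $b=-B$, and (2.3) gives $\Sigma=2B'/Z>0$. If $b_0>0$, it gives $\Sigma<0$.

*Step 5: necessity.* Let $\Sigma\ge0$. At the disk, (2.2) gives $\omega_\zeta=-\Sigma\,\Omega^{-2}e^{2\nu}(\gamma\Omega-\omega)$. Test the second equation in (2.1) with $\max(\omega-\gamma\Omega,0)$ and with $\min(\omega,0)$. This yields, also for $\gamma=0$,
$$0\le\omega\le\gamma\Omega. \tag{4.8}$$
The first condition in (2.2) gives the identity
$$Z=2\omega\frac{(Ng)_{22}}{g_{22}}+\frac{\gamma\Omega-\omega}{\Omega^2}\big(e^{2\nu}+g_{22}\omega^2\big).$$
Together with $Z(0)=\gamma E/\Omega$, it shows that $Z>0$ on the closed disk. If $u/\Pi$ reached 1 at some $s_*\le1$, then $r\to\infty$ as $s\uparrow s_*$, contradicting (4.7). So $(c,\delta)\in\mathcal D$, and Step 4 gives $b_0<0$. ∎

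At $\rho=0$, (4.2) gives (2.6). Thus $(c,\delta)$ determines $T$, hence $P$, hence $g$. This proves the necessity, uniqueness and positivity statements of Theorem 2.1 for $\gamma>0$.

## 5 Existence and regularity

**Theorem 5.1.** *For every $(c,\delta)\in\mathcal D$ there is a disk.*

We use two standard results.

1. A canonical factorization $F=\Phi_0\tilde g\Phi$ of a Hölder loop is unique [14]. Here $\Phi_0$ and $\Phi$ are invertible, continuous up to the circle, and holomorphic inside and outside respectively, with $\Phi_0(0)=\Phi(\infty)=1$. It persists under uniformly small perturbations, with $\tilde g$ varying continuously. The factors depend analytically on $F$ in the Hölder norm.
2. Harmonic maps from a Euclidean domain into a fixed bounded subset of the hyperbolic plane have uniformly bounded gradients on compact subsets [15].

**Proof:** Take $P$ from (3.12) and $F$ from (3.6). The value $P_+=\mathcal G^{-1}P_-$ continues analytically across the interior of $\Gamma$. Since $\ln G$ vanishes at the ends of $\Gamma$, $dP/dK$ grows at most logarithmically there. Call a point of the closed quadrant *good* if $F$ has a canonical factorization.

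*Step 1: the field equations.* The loop $F$ is real, with $F(-1/w)^\top=F(w)$ and $\det F=-1$. At a good point the factorization therefore has the form (3.6), with $\tilde g$ real and symmetric. This defines $g$ and $\Psi$. The vector fields
$$\mu\partial_\rho+\rho\partial_\zeta,\qquad \rho\partial_\rho-\mu\partial_\zeta+2\mu\partial_\mu$$
annihilate $K$. Applying them to (3.6) and using Liouville's theorem gives (3.1), hence the vacuum equations [11].

The differential $d\tilde g$ is the mean of $\Phi(-1/w)^{-\top}dF\,\Phi(w)^{-1}$ over the circle. Since $dF$ depends continuously on $(\rho,\zeta)$ in $L^1$, the matrix $\tilde g$ is $C^1$ on the good set, including the rim. Where $\tilde g_{11}>0$, we have $\tilde g_{11}=e^{-2\nu}$ and $\tilde g_{12}=\rho\omega e^{-2\nu}$.

*Step 2: axis and infinity.* At $\rho=0$ the triangular decomposition of $F$ is a canonical factorization, with $\tilde g_{11}=-P_{21}(\zeta)$. This cannot vanish, because $P_{12}P_{21}=-1-P_{11}^2$, and so it is positive. The symmetry $(\rho,w)\mapsto(-\rho,-w)$ makes $\tilde g_{11}$ even and $\tilde g_{12}$ odd in $\rho$. Hence $\nu$ and $\omega$ are analytic in $(\rho^2,\zeta)$ near the axis.

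For large $R$, move the contour to the circle through $\pm i$ and $2$. This is allowed because $\operatorname{Re}K>0$ between the two circles. On the new circle $|K|/R$ is bounded below. So $F=\sigma_3+O(R^{-1})$ there, with off-diagonal entries $O(R^{-2})$, analytically in $1/R$ and the polar angle. All distant points are therefore good, locally uniformly in the parameters, and $\nu,\omega$ have the required decay.

*Step 3: boundary conditions.* Let $\mathcal D'\subset\mathcal D$ be the set of parameters for which every point is good and $\tilde g_{11}>0$. Take parameters in $\mathcal D'$ and $\zeta=0$.

For $\rho>1$, $P^\sharp$ is holomorphic in $|\mu|>\rho$. By (3.14), (3.15) and Liouville's theorem, $P^\sharp=-1$. Differentiation in $\rho$ gives $L(\mu)=L(-\mu)$, that is, $\mathsf V=0$.

For $\rho<1$, (3.13)–(3.15) give in the same way
$$H^\sharp=\frac\mu2\epsilon A-\frac{\hat\mu}2Q\epsilon AQ=K\epsilon A+\frac{c'}\mu g\epsilon,\qquad c'=-\tfrac12\operatorname{tr}(Ag).$$
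Comparing determinants gives $c'^2=c^2$. Since $c'>0$ at the centre, $c'=c$ and $H^\sharp=\mathcal B$. The left side of (3.9) then vanishes, so $\mathsf V$ is a multiple of $N$.

We have obtained a regular solution. By (3.10), its central value of $b$ is the prescribed $b_0<0$. Theorem 4.1 shows that it is a disk. Moreover $\nu$ is subharmonic, and $\nu_\zeta\ge0$ at $\zeta=0$ because $(Ng)_{22}>0$. Hence $\nu\le0$.

*Step 4: $\mathcal D'$ is open and non-empty.* Openness follows from Step 2 and compactness. For $\delta=0$ and $c\to\infty$ we have $u(1)=O(c^{-2})$, so $(c,0)\in\mathcal D$, $r_0<1$ and $H=O(c)$ on $\Gamma$. Thus $\mathcal G\to1$ in $C^1(\Gamma)$, with $\mathcal G=1$ at the ends. The Neumann series for (3.8) shows that $P\to\epsilon$ uniformly. Then $F\to\sigma_3$ uniformly in $(\rho,\zeta)$, and $(c,0)\in\mathcal D'$ for large $c$.

*Step 5: $\mathcal D'$ is closed in $\mathcal D$.* Let parameters in $\mathcal D'$ converge to a point of $\mathcal D$, and let $g_n$ be the corresponding disks. The function $u(s)s^{-3/2}$ is analytic on $[0,1]$, jointly with the parameters. So (4.2) shows that $g_n$ and both its first derivatives converge uniformly on the disk. By (3.3) and Step 2, the matrices $\Psi_n$ converge there up to $|\mu|=\rho$. Hence all points of the closed disk are good for the limiting parameters.

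Reflect across $\zeta=0$. The points that are not good now form a compact subset of the half-plane $\rho>0$ slit along the disk. Enclose this set by a Jordan curve in the slit half-plane. The Ernst potential of $\partial_\phi$ has real part $g_{22}$ and is a harmonic map into the hyperbolic plane [12]. Normalize its imaginary part to vanish at one point of the curve. Near the curve $g_n$ converges in $C^1$, and $(g_n)_{22}\ge\rho^2$. So these maps are uniformly bounded on the curve.

The distance of a harmonic map from a fixed point is subharmonic, so they are uniformly bounded inside the curve too. By the gradient estimate and elliptic regularity, a subsequence of $g_n$ converges there in $C^1$. Again $\Psi_n$ converges, so every point is good, and $\tilde g_{11}\ge1$.

*Step 6: connectedness.* At fixed $c$, $u(1)$ decreases with $\delta$, while $\Pi(1)$ increases and diverges at $\delta_s$. Each section of the open set $\mathcal D$ is thus a non-empty interval. So $\mathcal D$ is connected, and $\mathcal D'=\mathcal D$. ∎

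Since $\mathcal D$ is open and meets the line $\delta=0$, it contains disks with $\delta<0$.

## 6 Physical parameters and limiting cases

### 6.1 Static limit

Let $\gamma=0$. By (4.8) a disk has $\omega=b=0$. Then (3.7) reads $E^2+4\Omega^2=1$, which is equivalent to $\delta=\delta_s$. Either $E$ or $c$ determines $T=(\delta/2-m)\sigma_3$, so the disk is unique.

It exists, and is the disk of [1]. Indeed, take
$$P=e^{-\psi\sigma_3}\epsilon,\qquad\psi=\frac K\pi\int_0^1\frac{\ln G(1-x^2)}{K^2+x^2}dx .$$
Then $F$ is diagonal and factorizes everywhere, and the arguments of Steps 1–3 in Section 5 give a regular solution.

By (2.3), $e^{2U}=(c+c_\rho)/\delta$ at the disk. The Laplace equation then gives $U_{\zeta\zeta}=-c\delta/(2c_\rho^3)<0$ there. So the harmonic function $U_\zeta$ has no minimum on the open disk. It vanishes on the rest of the plane and at infinity. Hence $U_\zeta>0$, that is $\Sigma>0$, for $\rho<1$. Theorem 2.1 is now proved.

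### 6.2 Redshift and relative density

**Proof of Theorem 2.2:** It remains to treat $0<\gamma\le1$. Put $h=1-\gamma^2$ and take $p=2\Omega^2$ as the unknown, so that $c=E/p$ and $\delta=2h/p$. By (2.5) and (2.6), a disk corresponds to a value of $p$ for which $\delta<\delta_s$ and (2.4) holds at $s=1$ with
$$r_0^2=\frac{1-E^2-2p}{2\gamma^2p}>0 .$$
The two inequalities say $p_-<p<p_+$. Here $p_+=(1-E^2)/2$, while $p_-=(h^2-E^2)/(2h)$ if $h>E$ and $p_-=0$ otherwise. After the substitution $x=\sqrt{W(1)}\,y$, equation (2.4) becomes
$$\int_0^{y_0}\frac{dy}{\sqrt{y^4+2qy^2+1}}=\frac1\pi\int_0^1\frac{\sqrt{W(1)}}{W(m)}\ln G(m)\,dx, \tag{6.1}$$
where $m=1-x^2$ and
$$q=\frac{p-h}{\sqrt{p^2+E^2}},\qquad y_0^2=\frac{1-E^2-2p}{2\gamma^2\sqrt{p^2+E^2}} .$$

As $p$ grows, $q$ increases and $y_0$ decreases. So the left side decreases strictly. The right side increases strictly, because $G$ does and
$$p\,\partial_p\ln\frac{\sqrt{W(1)}}{W(m)}\ge\frac{D(m)}{2(m^2+D(m))}-\frac{c^2}{2(1+c^2)}\ge0 .$$

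At $p_+$ the left side vanishes. If $p_-=0$, the right side tends to zero at $p_-$. If $p_->0$, then $q\to-1$ and $y_0^2\to(h+E^2)/(h^2+E^2)>1$ at $p_-$, so the left side diverges. Hence (6.1) has exactly one root. ∎

### 6.3 Ultra-relativistic limit

**Theorem 6.1.** *In the region $c\ge0$, $0\le\delta<\delta_s$, the equation $u(1)=\Pi(1)$ defines a continuous curve $\delta=\delta_K(c)$, $0\le c\le c_0$. One has $\delta_K(c_0)=0$ and $\delta_K(c)>0$ for $0\le c<c_0$.*

*As $(c,\delta)\in\mathcal D$ approaches any point of this curve, $E\to0$, $\gamma\to1$, $r_0\to\infty$ and $2\Omega r_0\to1$. For $\tilde\zeta>1$,*
$$f(0,r_0\tilde\zeta)\to\frac{\tilde\zeta-1-i}{\tilde\zeta+1-i},$$
*which is the axis potential of the extreme Kerr solution of unit mass. Along the curve, the limiting ratio of pressure to energy density at the rim takes every value in $[0,1]$.*

**Proof:** At $\delta=0$, the monotonicity in Section 6.2 with $h=0$ shows that $u(1)/\Pi(1)$ decreases strictly in $c$. It tends to $\infty$ as $c\to0$ and to $0$ as $c\to\infty$. This defines $c_0$. For each $c\ge0$ the ratio decreases strictly in $\delta$ and tends to 0 at $\delta_s$. This gives $\delta_K$.

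Near the curve $r_0\to\infty$ and $z(1)\sim2r_0^2$, so (2.6) gives the limits of the parameters. For $K=r_0\tilde\zeta$, equation (2.4) gives
$$W\varphi_1=-\frac WK\left[\frac1\pi\int_0^1\frac{x^2\ln G(1-x^2)\,dx}{W(1-x^2)(K^2+x^2)}+\int_0^{r_0}\frac{x^2\,dx}{W(1+x^2)(K^2-x^2)}\right].$$
The first term contributes $O(1/r_0)$, and $x^2/W(1+x^2)\to1$ for large $x$. Hence $W\varphi_1\to\ln\theta$. Then (3.12) yields
$$e^{-2U}\to1+\frac2{\tilde\zeta}+\frac2{\tilde\zeta^2},\qquad be^{-2U}\to-\frac2{\tilde\zeta^2},$$
which is the stated potential. The ratio at the rim is $(\sqrt{c^2+\delta_K}-c)/(\sqrt{c^2+\delta_K}+c)$. It equals 0 at $c_0$ and 1 at $c=0$. ∎

The end point $1/c_0=4.62966\ldots$ is that of Neugebauer and Meinel [8]. That hyperelliptic solutions with diverging mass have an extreme Kerr exterior is known [16], and such a limit was suggested for all non-static disks in [3]. Corollary 4.1 of II instead gives $\lambda_c=\infty$ for $\delta\neq0$. This is correct when $\gamma<1$ is held fixed, but not when $\delta$ is. Every $\delta\in(0,\delta_K(0))$ meets the curve at a finite $\lambda$.

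**Theorem 6.2.** *Fix $0<\gamma<1$ and let $E\to0$. Then $c\to0$, and $\delta$ tends to a value in $(\delta_K(0),4)$. The Ernst potential at the disk converges, and its limit satisfies*
$$f=ib_0+\frac{\big(\sqrt{1-\gamma^2}+i\gamma\big)^2}{\sqrt\delta}\,\rho+O(\rho^2). \tag{6.2}$$

**Proof:** The argument of Section 6.2 also applies at $E=0$, where $p_-=h/2$. So the root of (6.1) converges to a positive value, which gives the first assertions. Lemma 4.1 holds at $c=0$ for $s<1$, and (4.2) passes to the limit with $c_\rho=\sqrt\delta\,\rho$.

At $m=s-x^2$ we now have $\ln G=2\ln(W+m)-\ln\big(\delta(\rho^2+x^2)\big)$. Since $\int_0^\infty\ln(1+\rho^2/x^2)dx=\pi\rho$ and $W(1)=1$,
$$u(s)=u(1)-\rho+O(\rho^2).$$
At the centre, (4.1) gives $1/\ell=2\gamma\Omega$. Therefore $b=b_0+2\gamma\Omega\rho+O(\rho^2)$, where $\Omega^2=(1-\gamma^2)/\delta$. Finally $e^{2U}=\rho(\delta/z-1)/\sqrt\delta$, and $\delta/z=2(1-\gamma^2)+O(\rho)$. ∎

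This decides the alternative in Corollary 4.1 of II: $e^{2U}$ vanishes linearly unless $\gamma=1/\sqrt2$. It also shows that $b$ has a term linear in $\rho$, which is missing from the expansion given there.

Ergospheres of these disks were studied numerically in [3] and III. The threshold for their occurrence can now be stated exactly.

**Corollary 6.1.** *A disk with $\gamma\le1/\sqrt2$ has no ergoregion. For $1/\sqrt2<\gamma<1$ there is an ergoregion at all sufficiently large redshifts.*

**Proof:** The second statement follows from (6.2). For the first we may assume $\gamma>0$. Lemma 4.1 gives $\delta/z\ge\delta/z(1)=2(1-\gamma^2)\ge1$. By (4.2),
$$\delta e^{2U}=c+c_\rho(\delta/z-1)>0$$
on the closed disk.

Put $v_\pm=e^{2\nu}/\rho\pm\omega$. Then $e^{2U}=g_{22}v_+v_-$, and $v_+>0$ by (4.8). Off the disk and the axis, (2.1) gives $(v_++v_-)\Delta v_-=2|\nabla v_-|^2$. The function $v_-$ is positive on the disk, near the axis and for large $R$, and its lower limit at infinity is zero. By the strong maximum principle it is positive everywhere. ∎
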